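# Quantum cohomology and extremal rays of Fano manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rational curves enter the study of a Fano manifold in two ways. In Mori theory they generate the finitely many extremal rays of the cone of curves. In quantum cohomology they supply finitely many corrections to the cup product, and these corrections are symplectic invariants. While computing the quantum cohomology of certain projective bundles over $\mathbb P^n$, Qin and Ruan [QR] noticed that the corrections appear to be governed by the extremal rays. A class with a nonzero Gromov–Witten invariant is certainly effective. The difficulty lies in the opposite direction: the curves in an extremal ray usually move in a family of excess dimension, and nothing visible prevents their virtual count from vanishing.

Ruan [R1] began the study of this problem for threefolds. Rays of fibre type are covered by the argument of Kollár [Ko] and Ruan [R2]; see also Starr [St]. Wiśniewski [W2] treated the birational rays whose supporting divisor satisfies the hard Lefschetz theorem, where there is no excess, and Tian [T] applied this to fourfolds. Toric varieties are covered by Givental's theorem [G]. The recent positivity theorems of [O] and [Wu] concern curves through a general point, so they say nothing directly about birational rays. For birational rays with excess, the nonvanishing results known to us all rest on an explicit description of the contraction.

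This paper gives a nonvanishing theorem that needs no such description. It has two ingredients. The first is Wiśniewski's observation that excess forces the hard Lefschetz theorem to fail on the corresponding wall of the ample cone. The second is Mochizuki's theory of harmonic bundles. Applied to one composition factor of the quantum connection, it shows that such a failure can occur only on a wall that carries a Gromov–Witten invariant.

Let $X$ be a complex Fano manifold of dimension $N$. Curve classes are taken modulo torsion. Let $\mathcal G$ be the set of classes $\beta\ne0$ for which some genus zero invariant $\langle a,b\rangle_\beta$ with even insertions is nonzero. These are the classes that occur in quantum multiplication by divisors. Call an extremal ray *quantum* if it meets $\mathcal G$. The quantum period of $X$ is
$$G(t)=1+\sum_{\beta\neq 0}\langle [\mathrm{pt}]\,\psi^{c_1\cdot\beta-2}\rangle_\beta\, t^{c_1\cdot\beta}.$$
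By a *positive Laurent mirror* (compare [CCGGK]) we mean a real Laurent polynomial $w$ in $N$ variables such that:

- its nonconstant terms have nonnegative coefficients;
- the origin is an interior point of its Newton polytope;
- $G(t)$ is the constant term of $e^{tw}$.

**Theorem A.** *Let $X$ be a Fano manifold satisfying one of the following:*

(a) *$X=\mathbb P(V)$ for a vector bundle $V$ over $\mathbb P^n$;*

(b) *$X$ has a positive Laurent mirror;*

(c) *for some value of the quantum parameters, quantum multiplication by some divisor has distinct eigenvalues on $H^{\rm even}(X;\mathbb C)$.*

*Then every extremal ray of fibre type or divisorial type is quantum. So is every small ray, provided that $N\le4$ or that all subvarieties of codimension less than $N/2$ have classes in the subring generated by $H^2(X;\mathbb C)$.*

*When all rays are quantum, the classes of symplectic forms joined to a Kähler form by a path of symplectic forms are exactly the Kähler classes. In particular, this holds for every Fano projective bundle over $\mathbb P^n$.*

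The three hypotheses serve only to verify one monodromy condition, called (M) in section 3. We expect (M) to hold for all Fano manifolds but have not proved this. Nor have we removed the restriction on small rays. A weaker conclusion holds without any hypothesis, and follows quickly from Wiśniewski's dichotomy.

**Theorem B.** *Let $X$ be any Fano manifold. Let $\Omega\subset H^2(X;\mathbb R)$ be the set of classes that are positive on $\mathcal G$ and satisfy the hard Lefschetz theorem on even cohomology. Then the ample cone is the connected component of $\Omega$ containing $c_1(X)$.*

By a *quantum isomorphism* we mean an isomorphism of integral cohomology rings, modulo torsion, that preserves the point class, $c_1$, and the small quantum product. A symplectic deformation equivalence induces one [Si]. By Theorem B, a quantum isomorphism between Fano manifolds preserves the Mori cone. For algebraic families of Fano manifolds, this invariance is the theorem of [W3].

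The relations conjectured by Batyrev [B] for projectivized sums of line bundles were verified in part in [QR], and for all toric Fano manifolds in [G]. Our last result is a converse.

**Theorem C.** *Let $V_0$ be a direct sum of $r\ge2$ line bundles on $\mathbb P^n$ such that $\mathbb P(V_0)$ is Fano.*

(i) *If a bundle $V$ has the rank and Chern classes of $V_0$, and $\mathbb P(V)$ is Fano, then $V\cong V_0$.*

(ii) *Every Fano manifold quantum isomorphic to $\mathbb P(V_0)$ is isomorphic to it. In particular, this applies to every Fano manifold symplectically deformation equivalent to $\mathbb P(V_0)$.*

Section 2 contains the facts about extremal contractions and the proof of Theorem B. Section 3 introduces condition (M) and checks it in cases (a), (b) and (c). Theorems A and C are proved in sections 4 and 5, and section 6 gives examples.

## 2. Extremal rational curves

Fix an extremal ray $R$ with contraction $f:X\to Z$. Let $\alpha$ be the pullback of a very ample class on $Z$. For an irreducible subvariety $S\subset X$, put
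$$\delta(S)=2\dim S-\dim f(S)-N,\qquad \delta(f)=\max_S\delta(S)=\dim(X\times_ZX)-N. \tag{2.1}$$
Then $\delta(f)\ge0$, and $f$ is called semismall when $\delta(f)=0$. The two lemmas below are a version of the dichotomy in [W2], in the form we need.

**Lemma 2.2.** (i) *If $S$ has codimension $c$ and $\delta(S)>0$, then $2c<N$ and $\alpha^{N-2c}[S]=0$.*

(ii) *Multiplication by $\alpha^m$ is injective on $H^j(X;\mathbb C)$ whenever $j+m\le N-\delta(f)$.*

*Proof.* (i) We have $N-2c=\dim f(S)+\delta(S)>\dim f(S)$.

(ii) By the decomposition theorem, $H^j(X)=\bigoplus_{|i|\le\delta(f)}H^{j-N-i}(Z,P^i)$, compatibly with $\alpha$. Here the $P^i$ are the perverse direct images, and $\alpha^p:H^{-p}(Z,P^i)\to H^{p}(Z,P^i)$ is bijective for $p\ge0$ [dCM]. Under our assumption $p=N+i-j\ge m$ for every $i$ that occurs. ∎

**Lemma 2.3.** (i) *Suppose $f$ is semismall. Let $\beta$ be the class of a rational curve of least anticanonical degree in $R$. Then $\overline M_{0,2}(X,\beta)$ has pure dimension $N$, its virtual class is its fundamental cycle, and evaluation to $X\times_ZX$ is generically finite on each component. In particular $\beta\in\mathcal G$.*

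(ii) *If $f$ contracts a divisor $E$ and $\dim f(E)=N-2$, then $R$ is quantum.*

*Proof.* In case (i) let $Z^\circ=Z$. In case (ii) let $Z^\circ$ be the open set over which the fibres have dimension at most one. In that case $E$ is irreducible and is the whole exceptional locus, so $\dim(Z\setminus Z^\circ)\le N-3$. In both cases $X\times_ZX$ has dimension $N$ over $Z^\circ$.

The fibres of positive dimension contain rational curves [Ka]. Among the contracted rational curves lying over $Z^\circ$, choose one of least anticanonical degree, and let $\beta$ be its class. Every stable map of class $\beta$ lies in a fibre of $f$. Let $M^\circ\subset\overline M_{0,2}(X,\beta)$ be the open set of maps lying over $Z^\circ$.

By minimality, an unmarked stable map of class $\beta$ over $Z^\circ$ has domain $\mathbb P^1$ and is birational onto its image. So $M^\circ$ is fibred over the unmarked space with fibre $\mathbb P^1\times\mathbb P^1$. At a general point of each component, the two markings therefore have distinct images. By bend-and-break and minimality, evaluation has finite fibres away from the diagonal. Hence $\dim M^\circ\le N$.

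Every component has dimension at least the virtual dimension $N-1+c_1\cdot\beta\ge N$. So $M^\circ$ has the expected dimension $N$, and its virtual class is its fundamental cycle.

In case (i), the class $(\mathrm{ev}_1^*c_1+\mathrm{ev}_2^*c_1)^N$ now has positive degree on the virtual class. Thus $\beta\in\mathcal G$.

In case (ii), the fibres of $M^\circ\to f(E)$ have dimension at most two, so every component dominates $f(E)$. The intersection of $N-2$ general hyperplane sections of $Z$ avoids $Z\setminus Z^\circ$ and meets $f(E)$ in a nonempty finite set of general points. Therefore $\langle\alpha^{N-2}c_1,c_1\rangle_\beta>0$. ∎

*Proof of Theorem B.* The set $\mathcal G$ is finite, because its elements are effective and have anticanonical degree at most $N+1$. So $\Omega$ is open, and it contains the ample cone.

Consider the class $\alpha$ attached to an extremal ray. If $\delta(f)>0$, then $\alpha\notin\Omega$ by Lemma 2.2 (i). If $\delta(f)=0$, then $\alpha\notin\Omega$ by Lemma 2.3 (i). The nef cone is rational polyhedral, so positive multiples of such classes are dense in its boundary. The boundary of the ample cone is therefore disjoint from $\Omega$. Hence the ample cone is both open and closed in $\Omega$. ∎

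## 3. The quantum connection

Let $H=H^{\rm even}(X;\mathbb C)$, with Poincaré pairing $(\ ,\ )$, and let $H^{>0}$ be its part of positive degree. Let $\mathbb T$ be the torus with characters $q^\beta$. For $\tau\in H^2(X;\mathbb C)$, write $q=e^\tau$, so that $q^\beta=e^{\tau\cdot\beta}$. Define $T_\beta\in\operatorname{End}H$ by $(T_\beta a,b)=\langle a,b\rangle_\beta$. Quantum multiplication by a divisor $D$ is the self-adjoint operator
$$D\ast_q=D\cup{}+\sum_{\beta\in\mathcal G}(D\cdot\beta)\,q^\beta\,T_\beta .\tag{3.1}$$
For $z\ne0$, the operators $\nabla^z_D=z\partial_D-D\ast_q$ define an algebraic flat connection on $H\times\mathbb T$.

We recall the standard fundamental solution [CK, Chapter 10]. The flat sections are
$$s_a(\tau,z)=S(q,z)\,e^{\tau/z}a\qquad(a\in H),\qquad S(q,z)=1+\sum_{\beta\ne0}S_\beta(z)q^\beta,$$
where $(S_\beta(z)a,b)=\langle a/(z-\psi),b\rangle_\beta$. Flatness amounts to the recursion
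$$z(D\cdot\beta)S_\beta-[D,S_\beta]=\sum_{\gamma\in\mathcal G}(D\cdot\gamma)T_\gamma S_{\beta-\gamma}.$$
Taking $D=c_1$ shows that $S$ converges for all $q$. Let $z^\mu$ act on $H^{2k}$ by $z^k$, and define $z^{-c_1}q$ by $(z^{-c_1}q)^\beta=z^{-c_1\cdot\beta}q^\beta$. Then
$$S(q,z)=z^{-\mu}S(z^{-c_1}q,1)\,z^{\mu},\qquad (S(q,z)a,\,S(q,-z)b)=(a,b).\tag{3.2}$$
By the string equation, $G(t)=(s_{[\rm pt]}(c_1\log t,1),1)$.

A *subconnection* will mean an algebraic subbundle $\mathcal B\subset H\times\mathbb T$ preserved by $\nabla^1$. We attach to it the subspace
$$B=\{a\in H:\ s_a(\tau,1)\text{ is a section of }\mathcal B\}.$$
Translating $\tau$ by $2\pi iD$, with $D$ integral, replaces $a$ by $e^{2\pi iD}a$. Hence $B$ is stable under cup product with $H^2$, and $\mathcal B_q=S(q,1)B$. The condition we need is the following.

**(M)** *There is no subconnection with $[\mathrm{pt}]\in B\subset H^{>0}$.*

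The word "algebraic" in the definition is essential, since every subspace stable under $H^2$ defines an analytic flat subbundle.

**Lemma 3.3.** *If some $D\ast_q$ has distinct eigenvalues on $H$, then* (M) *holds.*

*Proof.* Suppose $[\mathrm{pt}]\in B\subset H^{>0}$. Put
$$U(q,z)=z^{-\mu}\mathcal B_{z^{-c_1}q}=S(q,z)\,z^{-\mu}B .$$
This is an algebraic family of subspaces on $\mathbb T\times\mathbb C^*$, and it is preserved by $\nabla^z$. The nonzero vector $S(q,z)[\mathrm{pt}]$ lies in $U(q,z)$. By (3.2) it is also orthogonal to $U(q,-z)$, because $[\mathrm{pt}]$ is orthogonal to $H^{>0}$. Thus
$$U(q,z)\cap U(q,-z)^\perp\ne0 .$$

The map $U$ to the Grassmannian extends across the general point of the divisor $z=0$. For general $q$, the limit $U(q,0)$ is stable under every $D\ast_q$, and it meets its orthogonal complement nontrivially.

We may choose this general $q$ so that some $D\ast_q$ has distinct eigenvalues. Its eigenlines are then mutually orthogonal, hence not isotropic. Every stable subspace is a sum of eigenlines, so the pairing is nondegenerate on it. This is a contradiction. ∎

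**Lemma 3.4.** *Every Fano projective bundle $\mathbb P(V)$ over $\mathbb P^n$ satisfies* (M).

*Proof.* Let $r$ be the rank of $V$, let $h$ be the hyperplane class of $\mathbb P^n$, and let $\xi$ be the tautological class. Write $q^\beta=q_1^{\xi\cdot\beta}Q^{h\cdot\beta}$. Let $\Lambda=\mathbb C((q_1^{-1/2r}))[[Q]]$, a discrete valuation ring with uniformizer $Q$.

We use the decomposition theorem of Iritani and Koto [IK]. Over $\Lambda$, the small quantum ring of $\mathbb P(V)$ is a product of $r$ rings. Each factor is the big quantum ring of $\mathbb P^n$ at some point of $H^*(\mathbb P^n)\otimes\Lambda$, with Novikov variable $Q'$ equal to $Q$ times a unit. Here we absorb the degree two part of the point into $Q'$.

In each factor, the characteristic polynomial of $h\ast$ is $x^{n+1}$ modulo $Q$. Modulo $Q^2$, its constant term is, up to sign, the coefficient of $1$ in $h\ast[\mathrm{pt}]$. This coefficient is $Q'$ modulo $Q^2$: one line passes through two points, and a further insertion of codimension at least two gives zero for dimension reasons. The polynomial is therefore Eisenstein, and each factor becomes a field over $\operatorname{Frac}\Lambda$.

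So the quantum ring of $\mathbb P(V)$ is reduced for general $q$. By induction on degree it is generated by $h$ and $\xi$. A general linear combination of $h\ast_q$ and $\xi\ast_q$ thus has distinct eigenvalues, and Lemma 3.3 applies. ∎

The next proof uses the positive critical point of the mirror and the integral over the positive real locus, as in the work of Galkin and Iritani [GI].

**Lemma 3.5.** *If $X$ has a positive Laurent mirror $w$, then* (M) *holds.*

*Proof.* Suppose $[\mathrm{pt}]\in B\subset H^{>0}$. Pull $\mathcal B$ back along $t\mapsto t^{c_1}$. Pairing with $1$ is an algebraic section of the dual connection. Let $P(t,\partial_t)$ be an operator of minimal order, with polynomial coefficients, that annihilates this section. The solutions of $P$ are exactly the functions
$$(S(t^{c_1},1)\,t^{c_1}a,\,1),\qquad a\in B .$$
So $PG=0$. Since $B\subset H^{>0}$, every solution of $P$ is $O(|\log t|^{N-1})$ as $t\to0$ along a ray. We will find a solution that violates this bound.

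After changing the lattice, we may assume that the exponents of $w$ generate $\mathbb Z^N$. The function $w(e^y)$ on $\mathbb R^N$ is proper and has positive definite Hessian. Let $T$ be its minimum, attained at $y_0$, and put $F(y)=w(e^{y_0+y})-T$. Then
$$G(t)=\frac{e^{Tt}}{(2\pi)^N}\int_{[-\pi,\pi]^N}e^{tF(i\theta)}d\theta ,$$
and $\operatorname{Re}F(i\theta)<0$ at every nonzero point of the domain. For $t>0$ define
$$K(t)=e^{-Tt}\int_{\mathbb R^N}e^{-tF(y)}dy .$$
Laplace's method at the origin gives, as $t\to+\infty$,
$$K(t)\sim e^{-Tt}t^{-N/2}\sum_k a_kt^{-k},\qquad (2\pi)^NG(t)\sim e^{Tt}t^{-N/2}\sum_k a_k(-t)^{-k},$$
with the same coefficients $a_k$. Both expansions may be differentiated term by term. Put $\tilde P=P(-t,-\partial_t)$. From $PG=0$ we obtain
$$\tilde PK=O(e^{-Tt}t^{-m})\quad\text{for every }m.\tag{3.6}$$

Write $K(t)=\int_T^\infty e^{-tu}\nu(u)\,du$, where $\nu(u)du$ is the pushforward of $dy$ by $F+T$. The density $\nu$ is real analytic on $(T,\infty)$, because $F$ is a proper submersion away from the origin. By the analytic Morse lemma, $\nu$ is $(u-T)^{N/2-1}$ times an analytic function near $T$.

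There are polynomials $p_j$ such that $\tilde PK=\int_T^\infty e^{-tu}\sum_{j<J}t^jp_j(u)\nu(u)\,du$. Hence $t^{-J}\tilde PK$ is the Laplace transform of
$$g=\sum_{j<J} I^{J-j}(p_j\nu),$$
where $I$ denotes integration from $T$. The function $g$ is analytic on $(T,\infty)$, and near $T$ it is $(u-T)^{N/2}$ times an analytic function. By (3.6) and Watson's lemma, $g$ vanishes near $T$, hence everywhere. Therefore $\tilde PK=0$, which means that $K(-t)$ solves $P$ on the negative real axis.

As $t\to0^+$, the set $\{F\le1/t\}$ contains a ball of radius $\epsilon|\log t|$ for a fixed $\epsilon>0$. So $K(t)\ge\epsilon'|\log t|^N$ for some $\epsilon'>0$, a contradiction. ∎

## 4. Proof of Theorem A

A nilpotent endomorphism $\mathsf N$ has a unique increasing filtration $W$, its weight filtration, such that $\mathsf NW_k\subset W_{k-2}$ and $\mathsf N^k:\mathrm{Gr}_k^W\to\mathrm{Gr}^W_{-k}$ is bijective for all $k\ge0$. We use the following result, whose analogue for variations of Hodge structure is due to Cattani and Kaplan [CaK].

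**Theorem 4.1 (Mochizuki).** *Let $\mathcal V$ be a semisimple algebraic flat connection on $(\mathbb C^*)^\rho$, with arbitrary singularities at infinity. Assume that near the origin of $\mathbb C^\rho$ it has regular singularities along the coordinate hyperplanes, with unipotent monodromies $\exp\mathsf N_1,\dots,\exp\mathsf N_\rho$. Then the weight filtration of $\sum a_i\mathsf N_i$ is the same for all positive $a_1,\dots,a_\rho$.*

This combines two published theorems. By [M2, Chapter 16], a semisimple algebraic connection carries a wild pluriharmonic metric adapted to its Deligne–Malgrange filtration. Near a regular singularity with unipotent monodromy, the resulting harmonic bundle is tame and nilpotent with trivial parabolic structure. For such harmonic bundles, the constancy of the weight filtration on the positive cone is proved in [M1].

Let $L\subset H$ be the subring generated by $H^2$.

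**Proposition 4.2.** *Assume* (M). *Let $\alpha\neq0$ be a rational divisor class that is positive on $\mathcal G$. Let $x\in L\cap H^{2c}$, with $2c\le N$, satisfy $x\,c_1^{N-c}\ne0$. Then $\alpha^{N-2c}x\ne0$.*

*Proof.* Choose a composition series $0=\mathcal B_0\subset\dots\subset\mathcal B_l$ of the algebraic connection $\nabla^1$. Let $i$ be the first index with $[\mathrm{pt}]\in B_i$. By (M), there is $u\in B_i$ whose component in $H^0$ is $1$. Put $\Pi=B_i/B_{i-1}$. This is the space of multivalued flat sections of the simple connection $\mathcal B_i/\mathcal B_{i-1}$. Divisors act on $\Pi$ by cup product, and $[\mathrm{pt}]$ is nonzero in $\Pi$.

Positivity on the finite set $\mathcal G$ is an open condition. We can therefore choose integral classes $\alpha_1,\dots,\alpha_\rho$, all positive on $\mathcal G$, which form a basis of $H^2(X;\mathbb Q)$ and have $\alpha$ as a combination with positive coefficients. Define a finite Galois covering $(\mathbb C^*)^\rho\to\mathbb T$ by $q^\beta=\prod_j t_j^{\alpha_j\cdot\beta}$. The pullback of $\nabla^1$ is given by the operators
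$$t_j\partial_{t_j}-\alpha_j\ast_q .$$
By (3.1), the matrices $\alpha_j\ast_q$ are polynomial in $t_1,\dots,t_\rho$. The pullback thus has logarithmic poles along the coordinate hyperplanes, and all its subquotients have regular singularities there.

The pullback of the simple connection $\mathcal B_i/\mathcal B_{i-1}$ is semisimple, since the sum of its simple subconnections is Galois invariant and hence descends. Its monodromies on $\Pi$ are $\exp(2\pi i\alpha_j)$. By Theorem 4.1, all positive combinations of the $\alpha_j$, including $\alpha$, have the same weight filtration $W$ on $\Pi$. These combinations span $H^2$. Consequently *every* divisor maps $W_k$ into $W_{k-2}$.

Since $\alpha^{N+1}=0$, we have $W_N=\Pi$ and $W_{-N-1}=0$. As $x$ is a polynomial of degree $c$ in divisors, $xu\in W_{N-2c}$. If $xu$ belonged to $W_{N-2c-1}$, then $c_1^{N-c}xu$ would vanish in $\Pi$. But this class is a nonzero multiple of $[\mathrm{pt}]$.

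So $xu$ is nonzero in $\mathrm{Gr}^W_{N-2c}$, on which $\alpha^{N-2c}$ is injective. It follows that $\alpha^{N-2c}xu\ne0$, and hence $\alpha^{N-2c}x\ne0$. ∎

By Lemmas 3.3, 3.4 and 3.5, Theorem A is contained in the following statement.

**Theorem 4.3.** *The conclusions of Theorem A hold for every Fano manifold satisfying* (M).

*Proof.* If $\mathcal G$ were empty, the constant line spanned by $[\mathrm{pt}]$ would be a subconnection violating (M). This settles the case of Picard number one.

Now let the Picard number be at least two, and suppose that the ray $R$ is not quantum. Take $f$ and $\alpha$ as in section 2. The elements of $\mathcal G$ are effective and lie outside $R$, so $\alpha$ is positive on $\mathcal G$. Every subvariety has positive anticanonical degree. Proposition 4.2 and Lemma 2.2 (i) therefore give
$$\delta(S)\le0\quad\text{for every irreducible }S\subset X\text{ with }[S]\in L.\tag{4.4}$$

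Taking $S=X$ shows that $f$ is birational. If $f$ contracts a divisor $E$, then taking $S=E$ gives $\dim f(E)=N-2$. This contradicts Lemma 2.3 (ii).

Suppose that $f$ is small. Any $S$ with $\delta(S)>0$ lies in the exceptional locus, so its codimension $c$ satisfies $2\le c<N/2$. No such $S$ exists if $N\le4$. Under the other hypothesis on small rays, no such $S$ exists by (4.4). So $f$ is semismall, which contradicts Lemma 2.3 (i).

Finally, assume that all rays are quantum. A symplectic form joined to a Kähler form by a path of symplectic forms has the same Gromov–Witten invariants, so it is positive on $\mathcal G$. It is then positive on every extremal ray. Since $H^2(X)=H^{1,1}(X)$, its class is a Kähler class by Kleiman's criterion. Conversely, any two Kähler forms are joined by a segment of Kähler forms. For $\mathbb P(V)$ over $\mathbb P^n$ we have $L=H$, so both extremal rays are quantum. ∎

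## 5. Direct sums of line bundles over $\mathbb P^n$

As in [QR], $\mathbb P(V)$ parametrizes rank one quotients of $V$. After twisting, we may write
$$V_0=\mathcal O^{\oplus k}\oplus V_+,\qquad V_+=\bigoplus_{i=1}^p\mathcal O(a_i),\qquad k\ge1,\quad a_i\ge1,\quad k+p=r .$$
Put $X_0=\mathbb P(V_0)$ and $a=\sum a_i$. Then $N=n+k+p-1$ and $-K_{X_0}=r\xi+(n+1-a)h$. The nef cone is spanned by $h$ and $\xi$, so the Fano condition reads $a\le n$. The cohomology ring has the relations
$$h^{n+1}=0,\qquad \xi^k\sigma=0,\qquad\text{where }\ \sigma=\prod_{i=1}^p(\xi-a_ih).\tag{5.1}$$

**Lemma 5.2.** *For $0\le c<p$, multiplication by $\xi^{N-2c}$ is injective on $H^{2c}(X_0;\mathbb C)$.*

*Proof.* The submanifold $\mathbb P(V_+)$ has class $\xi^k$ and dimension $n+p-1>2c$, and $\xi$ is ample on it. Restriction to $\mathbb P(V_+)$ is an isomorphism on $H^{2c}$. By the hard Lefschetz theorem on $\mathbb P(V_+)$, the form $(x,y)\mapsto\int_{X_0}xy\,\xi^{N-2c}$ is nondegenerate. ∎

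Let $V$ have the rank and Chern classes of $V_0$, and assume that $X=\mathbb P(V)$ is Fano. Fan [F] proved that the Gromov–Witten invariants of a projective bundle over a fixed base depend only on the rank and Chern classes of the bundle. So identifying the classes $h,\xi$ on $X$ and $X_0$ is a quantum isomorphism. By Theorem B, the nef cone of $X$ is spanned by $h$ and $\xi$.

Thus $V$ is nef, and $\xi$ defines an extremal contraction $f:X\to Z$. The fibres of $f$ map finitely to $\mathbb P^n$, and $\mathcal O(\xi)$ is trivial on them.

**Lemma 5.3.** *The contraction $f$ has a fibre of dimension $n$.*

*Proof.* Suppose that all fibres have dimension at most $n-1$. By (5.1), the nonzero class $\sigma\in H^{2p}$ is killed by $\xi^k$. Lemma 2.2 (ii) gives $2p+k>N-\delta(f)$, that is,
$$N+\delta(f)\ge2n+k-1.\tag{5.4}$$

Assume first that $\delta(f)>0$, and choose $S$ with $\delta(S)=\delta(f)$. Put $b=\dim f(S)$ and $e=\dim S-b\le n-1$. Then $2e+b=N+\delta(f)$. By (5.4), the codimension of $S$ satisfies
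$$c=N-e-b\le p-n+e<p .$$
Lemma 2.2 (i) gives $\xi^{N-2c}[S]=0$, which contradicts Lemma 5.2.

Hence $f$ is semismall. Take $\beta$ as in Lemma 2.3 (i). Choose a component of $\overline M_{0,2}(X,\beta)$, and let $b$ be the dimension of its image in $Z$. By Lemma 2.3 (i) and (5.4),
$$b\ge N-2(n-1)\ge k+1 .$$
The class $\mathrm{ev}_1^*\xi^b\,(\mathrm{ev}_1^*h+\mathrm{ev}_2^*h)^{N-b}$ has positive degree on this component and nonnegative degree on all the others. So some invariant $\langle\xi^bh^i,h^j\rangle_\beta$ of $X$ is nonzero.

On $X_0$, every curve of $\xi$-degree zero lies in $\mathbb P(\mathcal O^{\oplus k})=\mathbb P^n\times\mathbb P^{k-1}$, where $\xi^k=0$. The same invariant of $X_0$ therefore vanishes, a contradiction. ∎

**Proposition 5.5.** *The bundle $V$ is isomorphic to $V_0$.*

*Proof.* We use induction on the rank, the case of a line bundle being clear. Let $F$ be the normalization of an $n$-dimensional component of a fibre of $f$. The projection $\pi:F\to\mathbb P^n$ is finite and surjective. The tautological quotient is a surjection $\pi^*V\to\mathcal O_F$. By adjunction and the trace splitting, it corresponds to a map
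$$V\longrightarrow\pi_*\mathcal O_F=\mathcal O\oplus\mathcal E ,$$
where $\mathcal E$ is torsion free.

The preimage of a general line $\ell$ is an integral curve, so $H^0(\mathcal E|_\ell)=0$. The bundle $V|_\ell$ is nef, hence globally generated. So the component $V\to\mathcal E$ vanishes on general lines, and therefore vanishes. The remaining component $V\to\mathcal O$ is surjective, because its pullback to $F$ is. Let $V'$ be its kernel.

The bundle $V'$ is nef. Indeed, suppose its pullback to some curve had a quotient line bundle of negative degree. Pushing out the extension would give a rank two quotient of the pullback of $V$ with negative degree, which is impossible.

Since $V'$ is nef and $c_1(V')=a\le n$, the manifold $\mathbb P(V')$ is Fano. The Chern classes of $V'$ are those of $\mathcal O^{\oplus(k-1)}\oplus V_+$, whose projectivization is Fano for the same reason. By induction these two bundles are isomorphic. In particular $H^1(V')=0$, so $V\cong V'\oplus\mathcal O\cong V_0$. ∎

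*Proof of Theorem C.* Part (i) is Proposition 5.5.

For (ii), let $X$ be a Fano manifold quantum isomorphic to $X_0$, and transport $h$ and $\xi$ to $X$. By Theorem B they span the nef cone. Let $g:X\to Y$ be the extremal contraction defined by $h$. Then $h=g^*h_Y$ for an ample Cartier class $h_Y$, and $\dim Y=n$ because $h^n\ne0=h^{n+1}$.

On any fibre of $g$, the class $h$ vanishes and $\xi$ is ample. By (5.1), $\xi^r$ also vanishes there. So all fibres have dimension $r-1$. A general fibre has anticanonical class $r\xi$, so by [KO] it is $\mathbb P^{r-1}$, with $\xi$ as hyperplane class.

We now apply Fujita's lemma [Fu, Lemma 2.12]. It states that an equidimensional morphism from a polarized manifold onto a normal variety, with general fibre $(\mathbb P^{r-1},\mathcal O(1))$, is a projective bundle over a smooth base. Using the polarization $\xi+h$, we find that $Y$ is smooth and $X=\mathbb P(V)$ with $V=g_*\mathcal O(\xi)$.

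The monic relation of degree $r$ satisfied by $\xi$ over $H^*(Y)$ is unique. So (5.1) gives $c(V)=\prod(1+a_ih_Y)$. Comparing canonical classes yields $-K_Y=(n+1)h_Y$, and $Y\cong\mathbb P^n$ by [KO]. Part (i) now shows that $X\cong X_0$. ∎

## 6. Examples

**Example 6.1.** Let $V$ be a nef bundle of rank $r$ on $\mathbb P^n$ with $c_1(V)\le n$, so that $\mathbb P(V)$ is Fano. Suppose that $c(V)=\prod_{i=1}^r(1+a_ih)$ with integers $a_i\ge0$. By Theorem C, $V\cong\bigoplus\mathcal O(a_i)$. No bound on the rank is required. Some positivity is required: for $n\ge2$ the bundle $\Omega^1_{\mathbb P^n}(1)\oplus\mathcal O(1)$ has trivial Chern classes and does not split.

**Example 6.2.** Let $V$ and $V'$ be bundles with the same rank and Chern classes over any smooth projective variety, and suppose that both projectivizations are Fano. By [F] and Theorem B, their nef cones agree. So for every rational divisor class $M$, the twist $V\langle M\rangle$ is nef if and only if $V'\langle M\rangle$ is. Over $\mathbb P^n$, Theorem A identifies the threshold:
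$$\max\{t:\ \xi-th\text{ is nef}\}=\min\Big\{\frac{\xi\cdot\beta}{h\cdot\beta}:\ \beta\in\mathcal G,\ h\cdot\beta>0\Big\}.$$

**Example 6.3.** The Hirzebruch surface $\mathbb F_2$ is a projective bundle over $\mathbb P^1$ that deforms to $\mathbb P^1\times\mathbb P^1$. The two surfaces are quantum isomorphic but have different Mori cones, and the ray of the negative section is not quantum. So the Fano hypothesis cannot be dropped from any of Theorems A, B and C.
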